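# A short proof that finiteness of a von Neumann algebra is equivalent to weak almost periodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jolissaint proved that a von Neumann algebra $M$ is finite if and only if all the functions $u\mapsto\langle uxu^*\xi,\eta\rangle$, $x\in M$, are weakly almost periodic on its unitary group, and that the centre-valued trace then extends to a conditional expectation $C^*(M,M')\to M'$. We prove this in three short steps, using a bilateral shift, the Hahn–Banach theorem, and the point of least norm in a convex subset of a Hilbert space. No separability assumption is needed.

## 1. Introduction

Let $M\subset B(H)$ be a von Neumann algebra with commutant $M'$, centre $Z$ and predual $M_*$. Let $U$ be its unitary group, with the strong (equivalently, weak) operator topology. The *coefficient functions* of $x\in B(H)$ are the functions
$$u\mapsto\langle uxu^*\xi,\eta\rangle\qquad(\xi,\eta\in H)$$
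on $U$. Write $(g\cdot f)(u)=f(g^{-1}u)$. A bounded, right uniformly continuous function $f$ on $U$ is *weakly almost periodic* if its orbit $\{g\cdot f:g\in U\}$ is relatively weakly compact in $C_b(U)$.

The algebra $M$ is *finite* if every isometry in $M$ is unitary. It then has a canonical centre-valued trace. This is a faithful, normal, positive, $Z$-linear map $T:M\to Z$ with $T(1)=1$ and $T(xy)=T(yx)$ [KR, Theorem 8.2.8].

**Theorem A** (Jolissaint [J1, Theorem 1.1], for separable $H$). *The algebra $M$ is finite if and only if all coefficient functions of all $x\in M$ are weakly almost periodic. In that case there is a conditional expectation $E:C^*(M,M')\to M'$ with $E|_M=T$.*

### Previous proofs and what is new

The contribution of this note is a simpler proof of Theorem A. It compares with the proof in [J1] as follows.

| Assertion | Proof in [J1] | Proof here |
|---|---|---|
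| Weakly almost periodic ⇒ finite | The invariant mean (Ryll-Nardzewski's theorem), an operator-valued map built from it, and a finiteness criterion of Dixmier | An explicit step function |
| Finite ⇒ weakly almost periodic | Normality of all pointwise weak\* limits of inner automorphisms (see [Y], [S]), and Grothendieck's double limit criterion | Hahn–Banach and the conjugation action on $L^2(M)$ |
| Existence of $E$ | The invariant mean and Dixmier's approximation theorem | One point of least norm |

None of the results in the middle column is used here. The only structure theorem we need is the existence of $T$, which the statement itself presupposes and which [J1] also uses. In [KR, §8.2], $T$ is constructed by comparison of projections, without weak compactness of orbits or a fixed point theorem.

The recent preprint [J2] states an extension of the equivalence to arbitrary groups of automorphisms. It obtains weak almost periodicity by the same double limit argument as [J1], using Størmer's theorem [S]. Its converse relies on [J2, Proposition 2.3], which asserts that the translates of a decreasing sequence of nonnegative weakly almost periodic functions form a relatively weakly compact set. That assertion fails for the indicators of the sets $\{|n|\ge j\}\subset\mathbb Z$, by the ultrafilter argument in Step 1 below. We therefore take [J1] as the point of comparison.

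Our tools are classical. Lemma 1 is due to Eberlein [E]. The least-norm argument goes back to Alaoglu and Birkhoff [AB]; see [KS] for ergodic theorems of this kind in von Neumann algebras. Radin [R] showed, in terms of Cesàro averages, that single inner automorphisms detect finiteness, and Step 1 is in the same spirit.

Section 2 is the complete proof of Theorem A. Section 3 contains two remarks. Section 4 gives short proofs of the other two results announced in the abstract of [J1].

## 2. Proof of Theorem A

If $f(u)=\langle uxu^*\xi,\eta\rangle$, then $(g\cdot f)(u)=\langle uxu^*g\xi,g\eta\rangle$. Hence $\|g\cdot f-f\|_\infty\to0$ as $g\to1$, so coefficient functions are always right uniformly continuous. Relative weak compactness in a closed subspace of a Banach space is the same as in the whole space. Thus a coefficient function is weakly almost periodic exactly when it belongs to
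$$W=\{f\in\ell^\infty(U):\text{the orbit of $f$ is relatively weakly compact in }\ell^\infty(U)\}.$$

**Lemma 1.** *$W$ is a closed linear subspace of $\ell^\infty(U)$. It contains the matrix coefficients $\langle\pi(\cdot)\alpha,\beta\rangle$ of every unitary representation $\pi$ of $U$.*

*Proof.* The translates $\langle\pi(\cdot)\alpha,\pi(g)\beta\rangle$ lie in the image of a closed Hilbert space ball under the bounded conjugate-linear map $\gamma\mapsto\langle\pi(\cdot)\alpha,\gamma\rangle$. This image is weakly compact.

Sums and scalar multiples of weakly compact sets are weakly compact, so $W$ is a subspace. Put $X=\ell^\infty(U)$ and let $f\in\overline W$. For every $\varepsilon>0$, the orbit of $f$ lies in a set $C+\varepsilon\,\mathrm{Ball}(X^{**})$ with $C\subset X$ weakly compact. These sets are weak\* compact in $X^{**}$. So the weak\* closure of the orbit is compact and lies in $X$, that is, $f\in W$. ∎

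### Step 1. If $M$ is not finite, some coefficient function is not in $W$

Let $v\in M$ be an isometry with $e=1-vv^*\neq0$. The operators $e,ve,v^2e,\dots$ are partial isometries with initial projection $e$ and mutually orthogonal ranges. Enumerate them as $(s_k)_{k\in\mathbb Z}$, and put
$$p_k=s_ks_k^*,\qquad x=\sum_{k\le0}p_k,\qquad w=\sum_{k\in\mathbb Z}s_{k+1}s_k^*+\Big(1-\sum_{k\in\mathbb Z}p_k\Big).$$
The sums converge strongly. We have $x\in M$, $w\in U$ and $wp_kw^*=p_{k+1}$. For a unit vector $\xi\in p_0H$, the function $f(u)=\langle uxu^*\xi,\xi\rangle$ therefore satisfies
$$f(w^n)=1\quad(n\ge0),\qquad f(w^n)=0\quad(n<0).$$

Suppose that the sequence $f_k=w^k\cdot f$, $k\ge1$, has a weak cluster point $h$. Since $f_k(w^n)=0$ for $k>n$, we get $h(w^n)=0$ for all $n$. For $F\in\ell^\infty(U)$, let $L(F)$ be the limit of $F(w^n)$ along a fixed free ultrafilter on $\mathbb N$. Then $L$ is a bounded linear functional with $L(f_k)=1$ for all $k$ and $L(h)=0$. This is a contradiction, so $f\notin W$.

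### Step 2. If $M$ is finite, all coefficient functions of its elements are in $W$

In Steps 2 and 3 we assume that $M$ has a faithful normal tracial state $\tau$. For separable $H$ this is automatic: compose $T$ with a faithful normal state. We remove the assumption after Step 3.

Let $L^2\supset M$ be the completion of $M$ for the inner product $\langle x,b\rangle_2=\tau(b^*x)$. The formula $\pi(u)x=uxu^*$ defines a unitary representation of $U$ on $L^2$. For $x\in M$ and $\omega\in M_*$, put $f_{x,\omega}(u)=\omega(uxu^*)$.

If $\omega=\tau(b^*\,\cdot)$ with $b\in M$, then
$$f_{x,\omega}=\langle\pi(\cdot)x,b\rangle_2\in W.$$
These functionals form a subspace of $M_*$ that separates the points of $M=(M_*)^*$. By Hahn–Banach, this subspace is norm dense. Since $\|f_{x,\omega}\|_\infty\le\|x\|\|\omega\|$ and $W$ is closed, $f_{x,\omega}\in W$ for every $\omega\in M_*$. In particular this holds for $\omega=\langle\,\cdot\,\xi,\eta\rangle$.

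### Step 3. The conditional expectation

We claim that for $x_1,\dots,x_n\in M$ and $y_1,\dots,y_n\in M'$,
$$\Big\|\sum_iT(x_i)y_i\Big\|\le\Big\|\sum_ix_iy_i\Big\|.\tag{1}$$
Let $K$ be the set of tuples $(c_1,\dots,c_n)\in M^n$ such that
$$\|c_i\|\le\|x_i\|\ \text{ and }\ T(c_i)=T(x_i)\ \text{ for all }i,\qquad\Big\|\sum_ic_iy_i\Big\|\le\Big\|\sum_ix_iy_i\Big\|.$$
This set contains $(x_i)$ and is convex and weak\* compact. It is invariant under $(c_i)\mapsto(uc_iu^*)$ for $u\in U$, because $u$ commutes with every $y_i$.

The inclusion $M\to L^2$ is weak\*-to-weak continuous on bounded sets, since the functionals $\tau(b^*\,\cdot)$ are normal and $M$ is dense in $L^2$. Hence $K$ is a weakly compact convex subset of the Hilbert space $(L^2)^n$, and it has a unique point $(c_i)$ of least norm. Conjugation preserves both $K$ and this norm, so $uc_iu^*=c_i$ for all $u\in U$. Thus each $c_i$ is central, and
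$$c_i=T(c_i)=T(x_i).$$
So $(T(x_i))\in K$, which proves (1).

The sums $\sum_ix_iy_i$ form a dense $*$-subalgebra of $C^*(M,M')$. By (1), the formula
$$E\Big(\sum_ix_iy_i\Big)=\sum_iT(x_i)y_i$$
is well defined and extends to a linear contraction $E:C^*(M,M')\to M'$. The formula shows that $E$ is $M'$-bimodular, fixes $M'$, and equals $T$ on $M$. Being a unital contraction, $E$ is positive. It is the required conditional expectation.

This proves Theorem A for separable $H$, which is the setting of [J1].

### Arbitrary $H$

Step 1 needs no change. For finite $M$, choose a maximal family of normal states $\varphi_j$ of $Z$ with mutually orthogonal supports $z_j$. Then $\sum_jz_j=1$, and $\tau_j=\varphi_j\circ T$ is a faithful normal tracial state on $Mz_j$.

In Step 2, use the span of all the functionals $\tau_j(b^*\,\cdot)$ with $b\in Mz_j$. They separate the points of $M$, and each gives a matrix coefficient of the conjugation action on $L^2(Mz_j,\tau_j)$. To obtain (1), apply Step 3 to $Mz_j\subset B(z_jH)$ and take the supremum over $j$. ∎

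## 3. Two remarks

**The map $E$ is the one constructed in [J1].** Let $M$ be finite and $H$ separable. For $x\in M$ and $y\in M'$ we have $\langle uxyu^*\xi,\eta\rangle=\langle uxu^*y\xi,\eta\rangle$. By linearity and continuity, every $a\in C^*(M,M')$ has weakly almost periodic coefficient functions. Moreover, any right-invariant mean $\mathfrak m$ on the weakly almost periodic functions satisfies
$$\mathfrak m\big(u\mapsto\langle uau^*\xi,\eta\rangle\big)=\langle E(a)\xi,\eta\rangle .$$
This recovers the more detailed statement [J1, Theorem 3.1].

To prove the formula, it suffices by density to show that $\mathfrak m(f_{x,\omega})=\omega(T(x))$ for $x\in M$ and $\omega=\tau(b^*\,\cdot)$. The functional $\lambda(c)=\mathfrak m(f_{c,\omega})$ on $M$ is conjugation invariant. It satisfies $|\lambda(c)|\le\|b\|_2\|c\|_2$, so it is weak\* continuous on bounded sets. Run Step 3 with $n=1$, $x_1=x$, $y_1=1$, adding the condition $\lambda(c)=\lambda(x)$ to the definition of $K$. This gives $\lambda(x)=\lambda(T(x))=\omega(T(x))$.

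**The operators with weakly almost periodic coefficient functions need not form an algebra.** This point is left open in [J1, Remark 1.3]. Let $M=B(\ell^2)\oplus\mathbb C1$ act on $\ell^2\oplus\ell^2$, and put
$$S_a=\begin{pmatrix}0&a\\0&0\end{pmatrix}\qquad(a\in B(\ell^2)).$$
Conjugation by a unitary $v\oplus t\in M$ sends $S_a$ to $S_{\bar tva}$. So the coefficient functions of $S_a$ are matrix coefficients of the representation $v\oplus t\mapsto\bar tv$, and those of $S_a^*$ are their complex conjugates. All of them lie in $W$. But the products $S_aS_1^*=a\oplus0$, together with $1$, span the infinite algebra $M$. By Step 1, one of these products has a coefficient function outside $W$.

## 4. Almost periodicity

A bounded continuous function on $U$ is *almost periodic* if its sets of left and of right translates are relatively norm compact. A von Neumann algebra is *diffuse* if it has no minimal projection.

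**Theorem B** ([J1, Theorem 1.5]). *All coefficient functions of all $x\in M$ are almost periodic if and only if $M$ is a direct sum of a diffuse abelian algebra (possibly zero) and a family of matrix algebras.*

**Theorem C** ([J1, Theorem 1.6]). *If $M$ is diffuse, every continuous finite-dimensional unitary representation of $U$ is trivial.*

In [J1], Theorem B is deduced from Theorem C and the approximation theorem for almost periodic functions. Our proof of Theorem B needs neither. We use the following standard lemma, proved by Lindenstrauss's extreme point argument [L].

**Lemma 2.** *If $P$ is a diffuse von Neumann algebra and $\omega_1,\dots,\omega_m\in P_*$, then some self-adjoint unitary $r\in P$ satisfies $\omega_1(r)=\dots=\omega_m(r)=0$.*

*Proof.* The self-adjoint contractions annihilated by all the $\omega_j$ form a nonempty weak\* compact convex set $C$. Let $r$ be an extreme point of $C$. If $r^2\ne1$, then for some $\varepsilon>0$ the spectral projection $q$ of $r$ for $[-1+\varepsilon,1-\varepsilon]$ is nonzero. Since $qPq$ is infinite-dimensional, it contains a self-adjoint $b$ with $0<\|b\|\le\varepsilon$ that is annihilated by all the $\omega_j$. Then $r\pm b\in C$, a contradiction. ∎

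*Proof of Theorem B.* Suppose $M=A\oplus\bigoplus_kM_{n_k}(\mathbb C)$ with $A$ abelian. A coefficient function of $x\in M$ depends only on the component of $u$ in the compact group $\prod_kU(n_k)$. It is continuous on that group, hence almost periodic.

Conversely, suppose all these functions are almost periodic. By Step 1, $M$ is finite. Each minimal projection lies in a direct summand that is a type I factor, hence a matrix algebra. Removing these summands leaves a diffuse summand $N$. We show that $pN(1-p)=0$ for every nonzero projection $p\in N$. Then every projection of $N$ is central, so $N$ is abelian.

Let $x\in pN(1-p)$ and $f(u)=\langle uxu^*\xi,\eta\rangle$. By Lemma 2 there is a net of unitaries $r_i$ of $pNp$ tending weak\* to $0$. Put $u_i=r_i+1-p\in U$, so that $u_ixu_i^*=r_ix$. The right translates
$$u\mapsto f(uu_i)=\langle ur_ixu^*\xi,\eta\rangle$$
tend to $0$ pointwise. They lie in a norm compact set, so they tend to $0$ uniformly. Each has norm $\|f\|_\infty$, so $f=0$. As $\xi$ and $\eta$ were arbitrary, $x=0$. ∎

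*Proof of Theorem C.* We use the familiar "no small subgroups" argument. Let $\rho$ be a continuous finite-dimensional unitary representation. By continuity, there is a finite sum $\varphi$ of positive vector functionals such that
$$\varphi\big((u-1)^*(u-1)\big)\le4\ \Longrightarrow\ \|\rho(u)-1\|<1 .$$

Let $p\in M$ be a projection with $\varphi(p)\le1$. Every $u$ in the subgroup $U_p=U(pMp)+(1-p)$ satisfies $(u-1)^*(u-1)\le4p$. Hence $\|\rho(u)^n-1\|<1$ for all $n\in\mathbb Z$. This forces every eigenvalue of $\rho(u)$ to be $1$, so $\rho$ is trivial on $U_p$.

Now let $u\in U$, and let $A$ be a maximal abelian $*$-subalgebra of $M$ containing $u$. By maximality, a minimal projection of $A$ would be minimal in $M$, so $A$ is diffuse. Lemma 2, applied to $Ap$ and $\varphi$, splits any nonzero projection $p\in A$ into two projections $(p\pm r)/2$ with equal values of $\varphi$. Repeated splitting gives $1=p_1+\dots+p_m$ in $A$ with $\varphi(p_j)\le1$. Then $u=\prod_j(up_j+1-p_j)$, and the $j$-th factor lies in $U_{p_j}$. Hence $\rho(u)=1$. ∎
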